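\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\defeq}{\coloneqq}

\title[Independent sets and colorings of $K_{t,t,t}$-free graphs: a short proof]
{Independent sets and colorings of $K_{t,t,t}$-free graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dhawan, Janzer, and Methuku proved that if $F$ is $3$-colorable, then an $n$-vertex $F$-free graph with average degree $d$ and maximum degree $\Delta$ has independence number at least $(1-o(1))n\log d/d$ and chromatic number $O(|V(F)|^6\Delta/\log\Delta)$. We give a short, self-contained proof of both statements. The first follows from one induction on the number of vertices, with no nibble and no concentration inequalities. For the second, we cover the graph by triangle-free pieces taken from a few independent random partitions. Both bounds improve along the way, to $n(\log d-O_F(1))/d$ and $O(|V(F)|^4\Delta/\log\Delta)$, respectively.
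\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $G$ be an $n$-vertex graph with average degree $d$ and maximum degree $\Delta$. Greedy arguments show that its independence number $\alpha(G)$ is at least $n/(d+1)$ and that its chromatic number $\chi(G)$ is at most $\Delta+1$. Cliques attain both bounds, and one expects to do better when $G$ is \emph{$F$-free}, meaning that a given graph $F$ is not a subgraph of $G$.

When $F$ is a triangle, a logarithmic factor can be gained. This was shown for $\alpha(G)$ by Ajtai, Koml\'os, and Szemer\'edi~\cite{AKSz}, whose bound Shearer~\cite{Shearer} sharpened to $(1-o(1))n\log d/d$, and for $\chi(G)$ by Johansson~\cite{Johansson}. The same gain for every fixed $F$ was conjectured by Ajtai, Erd\H{o}s, Koml\'os, and Szemer\'edi~\cite{AEKS} for independent sets, and by Alon, Krivelevich, and Sudakov~\cite{AKS} for colorings. The subject of this paper is the following result from 2025.

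\begin{theorem}[Dhawan--Janzer--Methuku \cite{DJM}]\label{thm:general}
If $F$ is $3$-colorable, then every $n$-vertex $F$-free graph $G$ with average degree $d$ and maximum degree $\Delta$ satisfies
\[
\alpha(G)\ge(1-o(1))\frac{n\log d}{d}
\qquad\text{and}\qquad
\chi(G)=O\left(|V(F)|^6\frac{\Delta}{\log\Delta}\right),
\]
as $d\to\infty$ and $\Delta\to\infty$, respectively.
\end{theorem}

\subsection{Main results}

We prove Theorem~\ref{thm:general} through two explicit inequalities. Neither requires the degrees to be large in terms of $t$.

\begin{theorem}\label{thm:coloring}
For every integer $t\ge1$, every $K_{t,t,t}$-free graph $G$ with maximum degree $\Delta\ge2$ satisfies
\[
\chi(G)\le 1600\,t^4\,\frac{\Delta}{\log\Delta}.
\]
\end{theorem}

\begin{theorem}\label{thm:iset}
For every integer $t\ge1$, every $n$-vertex $K_{t,t,t}$-free graph $G$ with average degree $d$ satisfies
\[
\alpha(G)\ge\frac{n}{d+1}\Bigl(\log(d+1)-2t^2\log(10t^2)\Bigr).
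\]
\end{theorem}

If $F$ is $3$-colorable and $t=|V(F)|$, then $F\subseteq K_{t,t,t}$, so $F$-free graphs are $K_{t,t,t}$-free. Hence these two results imply Theorem~\ref{thm:general}. They also cover the ranges of growing $t$ mentioned in~\cite{DJM}.

\subsection{Notation}

Graphs are finite and simple, logarithms are natural, and $[k]\defeq\{1,\dots,k\}$. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of a vertex $v$, and $e(G)$ and $T(G)$ for the numbers of edges and triangles of $G$. From now on, $t$ is a positive integer and
\[
\delta\defeq 1/t^2.
\]

\subsection{Comparison with prior work}

We describe the other known routes to Theorem~\ref{thm:general} and the sources of the ideas we use.

\subsubsection*{The original proof}
The argument in~\cite{DJM} starts from the estimate $T(G)=O_t(n\Delta^{2-\delta})$, and so does ours. We reprove it by the same two convexity steps, which are in the style of K\H{o}v\'ari, S\'os, and Tur\'an~\cite{KST}. Counting homomorphisms makes the calculation shorter. The independent set in~\cite{DJM} is then built by a R\"odl nibble interleaved with cleaning steps. Its analysis involves equalizing coin flips, three applications of Talagrand's inequality, and three stopping conditions. Proposition~\ref{prop:potential} replaces all of this.

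\subsubsection*{Later proofs}
Two preprints of OpenAI~\cite{OAI1,OAI2} establish the conjectures of~\cite{AEKS,AKS} for all $F$. Their constants depend on $F$, so they do not give the leading constant $1$ in Theorem~\ref{thm:general}. Deng, Tang, and Yang~\cite{DTY} prove that $\chi(G)\le(1+o(1))\Delta/\log\Delta$ for each fixed $3$-colorable $F$. For fixed $t$ this is stronger than Theorem~\ref{thm:coloring}, and it gives the independence bound with $\Delta$ in place of $d$ (see~\cite{YZ} for the passage from maximum to average degree). Their proof takes the triangle estimate of~\cite{DJM} as input, extends it to weighted graphs, and combines it with a local marking process and a fixed-point argument.

\subsubsection*{Shearer-style induction}
We use Shearer's induction~\cite{Shearer}, which removes the closed neighborhood of a random vertex and tracks a convex function of the average degree. The error caused by triangles in this step is well known; see~\cite{Shearer,LRZ,Davies} and~\cite[\S2.2]{DDMNS}. The option of deleting a single vertex of large degree goes back to~\cite{AKSz}, and it is the cleaning step of~\cite{DJM}. Closest to our argument is~\cite[\S4]{DTY}, where a weighted potential adapted from~\cite{DDMNS} and built from the function $\log(1+x/M)/x$ absorbs the triangles of a $K_{t,t,t}$-free graph. Our observation is that, with a suitable function, the plain unweighted induction already suffices.

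\subsubsection*{Random partitions}
Splitting a graph at random and applying Johansson's theorem to triangle-free pieces is the method of~\cite{AKS}. The use of a vertex ordering in this method is due to~\cite{DJM}. Both papers sample one partition and then repair it, which requires sorting neighbors by codegree, excluding large stars and matchings, and coloring an auxiliary graph. We instead sample several partitions and discard the offending vertices from each.

\subsection{Proof overview}

For Theorem~\ref{thm:coloring}, order the vertices so that each is the last vertex of few triangles, and take a random partition. A vertex is unlikely to have large degree in its part or to be the last vertex of a triangle there. Among $18t^2$ independent partitions, it fails in all of them with probability at most $\Delta^{-3}$, which is small enough for the Local Lemma.

For Theorem~\ref{thm:iset}, put $D=d+1$ and seek a bound $\alpha(G)\ge ng(D)/D$ with $g(D)$ close to $\log D$. Deleting a vertex of degree above $2D$ does not decrease the right side. If there is no such vertex, then the triangle estimate applies at the scale of the \emph{current} average degree. Removing a random closed neighborhood then decreases the right side by at most $Dg'(D)+O(D^{-\delta}g(D))$ on average, and the induction needs this to be at most $1$. The choice $g=\log$ leaves no room for the second term. We arrange that $1-Dg'(D)$ has order $D^{-\delta/2}$. This pays for the triangles and lowers $g$ only by an additive constant.

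\subsection{Structure of the paper}

The two textbook facts we need are in \S\ref{sec:prelim}. We count triangles in \S\ref{sec:turan}, prove Theorem~\ref{thm:coloring} in \S\ref{sec:coloring}, and prove Theorem~\ref{thm:iset} in \S\ref{sec:iset}. The last two proofs are independent of each other. We comment on their scope in \S\ref{sec:remarks}.

\section{Preliminaries}\label{sec:prelim}

Apart from elementary inequalities, only the following two results are used without proof.

\begin{theorem}[Tur\'an's bound; see \cite{AS}]\label{thm:turan}
Every $n$-vertex graph $G$ with average degree $d$ satisfies $\alpha(G)\ge n/(d+1)$.
\end{theorem}

\begin{theorem}[{Lov\'asz Local Lemma; see \cite[Ch.~4]{MR}}]\label{thm:LLL}
Consider finitely many events, each of probability at most $p$ and each mutually independent of all but at most $m$ of the others, where $m\ge1$. If $4pm\le1$, then some outcome avoids all of them.
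\end{theorem}

\section{A Tur\'an-type result for $K_{t,t,t}$-free graphs}\label{sec:turan}

The next lemma is the triangle estimate of~\cite{DJM} with an explicit constant.

\begin{lemma}\label{lem:triangles}
Let $\Delta\ge1$ be real, and let $G$ be a $K_{t,t,t}$-free graph with $n\ge1$ vertices and maximum degree at most $\Delta$. Then $3T(G)\le n\Delta^{2-\delta}$.
\end{lemma}

\begin{proof}
A connected graph on $k$ vertices has at most $n\Delta^{k-1}$ homomorphisms to $G$. For positive integers $a,b,c$, let $\rho(a,b,c)$ be the number of homomorphisms $K_{a,b,c}\to G$ divided by $n\Delta^{a+b+c-1}$. For a homomorphism $\varphi\colon K_{b,c}\to G$, let $\nu(\varphi)$ be the number of common neighbors of its image. Then
\[
\rho(a,b,c)=\frac{1}{n\Delta^{b+c-1}}\sum_{\varphi\colon K_{b,c}\to G}\left(\frac{\nu(\varphi)}{\Delta}\right)^{a}.
\]
The sum has at most $n\Delta^{b+c-1}$ terms, so H\"older's inequality gives $\rho(1,b,c)^t\le\rho(t,b,c)$. As $\rho$ is symmetric in its arguments,
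\[
\rho(1,1,1)^{t^2}\le\rho(1,1,t)^t\le\rho(1,t,t).
\]

Now consider the sum for $\rho(1,t,t)$. If $\varphi\colon K_{t,t}\to G$ is injective, then $\nu(\varphi)\le t-1$, because $G$ is $K_{t,t,t}$-free. Otherwise $\varphi$ identifies two vertices on the same side of $K_{t,t}$. There are at most $t(t-1)n\Delta^{2t-2}$ such maps, and each has $\nu(\varphi)\le\Delta$. Thus $\rho(1,t,t)\le\bigl(t-1+t(t-1)\bigr)/\Delta\le t^2/\Delta$, and
\[
\frac{6T(G)}{n\Delta^2}=\rho(1,1,1)\le\left(\frac{t^2}{\Delta}\right)^{1/t^2}\le2\Delta^{-\delta}.\qedhere
\]
\end{proof}

\section{Coloring $K_{t,t,t}$-free graphs}\label{sec:coloring}

As in~\cite{AKS,DJM}, we reduce to Johansson's theorem~\cite{Johansson}. We use it in the following form, whose known short proof is recalled in \S\ref{sec:johansson}.

\begin{theorem}\label{thm:johansson}
For every real $M>1$, every triangle-free graph with maximum degree at most $M$ has chromatic number at most $\lceil6M/\log M\rceil\le7M/\log M$.
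\end{theorem}

The reduction is the following covering lemma.

\begin{lemma}\label{lem:cover}
Let $G$ be a $K_{t,t,t}$-free graph with maximum degree $\Delta$, and suppose that $s\defeq\Delta^{\delta/3}\ge4$. Then $V(G)$ is the union of at most $36t^2\Delta/s$ sets, each inducing a triangle-free graph with maximum degree at most $2s$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:triangles}, every nonempty induced subgraph of $G$ has a vertex lying in at most $\Delta^{2-\delta}$ of its triangles. Remove such vertices one at a time, and list them in reverse order of removal. In this ordering, each vertex is the last vertex of at most $\Delta^{2-\delta}$ triangles of $G$.

Let $k\defeq\lceil\Delta/s\rceil\le2\Delta/s$, and place each vertex in one of $k$ parts, independently and uniformly at random. Call $v$ \emph{bad} if it has more than $2s$ neighbors in its own part, or if it is the last vertex of a triangle contained in its own part. The number of neighbors of $v$ in its part is binomial, with mean and variance at most $s$. Chebyshev's inequality and a union bound over triangles therefore give
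\[
\Pr[v\text{ is bad}]\le\frac1s+\frac{\Delta^{2-\delta}}{k^2}\le\frac2s\le s^{-1/2}=\Delta^{-\delta/6}.
\]
Once the bad vertices are discarded, each part induces a triangle-free graph with maximum degree at most $2s$.

Take $18t^2$ such partitions independently, and let $B_v$ be the event that $v$ is bad in all of them. Then $\Pr[B_v]\le\Delta^{-3}$. The event $B_v$ is determined by the choices made at $N[v]$, so it is mutually independent of the events $B_u$ with $u$ at distance more than $2$ from $v$. This excludes at most $\Delta^2$ other events. Since $\Delta\ge4$, Theorem~\ref{thm:LLL} gives an outcome in which no $B_v$ occurs. In this outcome the $18t^2k$ parts, each with its bad vertices discarded, cover $V(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coloring}]
Let $s\defeq\Delta^{\delta/3}$. If $s<4$, then $\log\Delta<5t^2$, and greedy coloring gives $\chi(G)\le2\Delta\le10t^2\Delta/\log\Delta$. Otherwise, apply Theorem~\ref{thm:johansson} to each set from Lemma~\ref{lem:cover}, with a separate palette for each set. Let every vertex keep one of the colors it receives. The resulting coloring is proper, so
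\[
\chi(G)\le\frac{36t^2\Delta}{s}\cdot\frac{14s}{\log(2s)}\le\frac{504\,t^2\Delta}{\log s}=\frac{1512\,t^4\Delta}{\log\Delta}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:johansson}}\label{sec:johansson}

This subsection is included only for completeness. It is a version, with a generous constant, of the counting proofs of Hurley and Pirot~\cite{HP}, Martinsson~\cite{Martinsson}, and Bernshteyn, Brazelton, Cao, and Kang~\cite{BBCK}, which combine ideas of Molloy~\cite{Molloy} and Rosenfeld~\cite{Rosenfeld}.

\begin{proof}
Let $q\defeq\lceil6M/\log M\rceil$. Since $\log M\le2M^{1/4}$ and $\log4<3/2$, we have $q4^{-M/q}\ge3M^{3/4}M^{-1/4}=3\sqrt M$. Write $c(H)$ for the number of proper $q$-colorings of $H$, which is $1$ if $H$ has no vertices. It suffices to show, by induction on $|V(H)|$, that $c(H)\ge\sqrt M\,c(H-v)$ for every triangle-free graph $H$ with maximum degree at most $M$ and every $v\in V(H)$.

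By induction $c(H-v)>0$. Choose a proper $q$-coloring of $H-v$ uniformly at random. Then $c(H)/c(H-v)$ is the expected number of colors missing from $N(v)$. For $u\in N(v)$, let $L_u$ be the nonempty set of colors missing from $N(u)\setminus\{v\}$, and call $u$ \emph{forced} if $|L_u|=1$. A coloring in which $u$ is forced is determined by its restriction to $H-v-u$. Hence $u$ is forced with probability at most $c(H-v-u)/c(H-v)\le1/\sqrt M$, and the expected number of forced vertices is at most $\sqrt M$.

Condition on the coloring of $H-N[v]$. As $N(v)$ is an independent set, this determines the sets $L_u$, and the vertices $u\in N(v)$ receive independent uniform colors from them. Let $U\subseteq N(v)$ consist of the vertices that are not forced. By the AM--GM inequality, and since $(1-1/\ell)^\ell\ge1/4$ for $\ell\ge2$, the conditional expectation of the number of colors missing from $U$ is
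\[
\sum_{j\in[q]}\ \prod_{u\in U:\,j\in L_u}\left(1-\frac1{|L_u|}\right)
\ge q\prod_{u\in U}\left(1-\frac1{|L_u|}\right)^{|L_u|/q}
\ge q4^{-M/q}\ge3\sqrt M.
\]
Each forced vertex uses at most one further color. Thus $c(H)/c(H-v)\ge3\sqrt M-\sqrt M\ge\sqrt M$.
\end{proof}

\section{Independent sets in $K_{t,t,t}$-free graphs}\label{sec:iset}

Let $\theta\defeq\delta/2\le1/2$. For $x\ge1$, define
\[
g(x)\defeq\frac1\theta\log\left(1+\frac{\theta x^\theta}{5}\right)
\qquad\text{and}\qquad
f(x)\defeq\frac{g(x)}{x}=\int_0^{1/5}\frac{\mathrm{d}z}{x^{1-\theta}+\theta zx}.
\]
The denominator in the integral is a positive concave function of $x$, so its reciprocal is convex. Hence $f$ is convex. For a graph $G$ with $n\ge1$ vertices and average degree $d$, put $\Phi(G)\defeq nf(d+1)$. If $G$ has no vertices, put $\Phi(G)\defeq0$.

\begin{proposition}\label{prop:potential}
Every $K_{t,t,t}$-free graph $G$ satisfies $\alpha(G)\ge\Phi(G)$.
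\end{proposition}

This implies Theorem~\ref{thm:iset}, since $g(x)\ge\theta^{-1}\log(\theta x^\theta/5)=\log x-2t^2\log(10t^2)$.

\begin{proof}[Proof of Proposition~\ref{prop:potential}]
We use induction on $n=|V(G)|$, the case $n=0$ being trivial. Let $d$ be the average degree of $G$, and set
\[
D\defeq d+1,\qquad y\defeq D^\theta/5,\qquad h\defeq-f'(D).
\]
If $g(D)\le1$, then Theorem~\ref{thm:turan} gives $\alpha(G)\ge n/D\ge\Phi(G)$. As $g(D)=\theta^{-1}\log(1+\theta y)\le y$, we may therefore assume that $y\ge1$. Differentiating $g(x)=xf(x)$ gives
\begin{equation}\label{eq:derivative}
g(D)-D^2h=Dg'(D)=\frac{\theta y}{1+\theta y}.
\end{equation}
The right side lies between $0$ and $\log(1+\theta y)=\theta g(D)\le g(D)/2$. Consequently,
\begin{equation}\label{eq:h}
0<g(D)/2\le D^2h\le g(D)\le y.
\end{equation}

Suppose that an induced subgraph $G'$ has $a$ fewer vertices and $b$ fewer edges than $G$. We claim that
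\begin{equation}\label{eq:loss}
\Phi(G)-\Phi(G')\le af(D)-(2b-ad)h.
\end{equation}
If $G'$ has no vertices, then $a=n$ and $2b=ad$, so equality holds. Otherwise, its average degree $d'$ satisfies $(n-a)(d-d')=2b-ad$. Convexity gives $f(d'+1)\ge f(D)+(d-d')h$, and multiplying by $n-a$ proves~\eqref{eq:loss}.

\smallskip
\noindent\textbf{Case 1: some vertex $v$ has degree greater than $2D$.}
Take $G'=G-v$, so that $a=1$ and $2b-ad\ge2D$. By~\eqref{eq:loss} and~\eqref{eq:h}, we have $\Phi(G)-\Phi(G')\le f(D)-2Dh\le0$. By induction, $\alpha(G)\ge\alpha(G')\ge\Phi(G')\ge\Phi(G)$.

\smallskip
\noindent\textbf{Case 2: every vertex has degree at most $2D$.}
Choose a vertex $v$ uniformly at random, and take $G'=G-N[v]$. Then $\E[a]=D$. The deleted edges are exactly those meeting $N(v)$, so $b=\sum_{u\in N(v)}\deg(u)-e(G[N(v)])$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:triangles} with $\Delta=2D$,
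\[
\E[b]=\frac1n\sum_{u\in V(G)}\deg(u)^2-\frac{3T(G)}{n}\ge d^2-4D^{2-\delta}.
\]
Since $2d^2-Dd=D^2-3D+2\ge D^2-3D^{2-\delta}$ and $D^\delta=25y^2$, it follows that
\[
\E[2b-ad]\ge D^2-11D^{2-\delta}\ge D^2\left(1-\frac1{2y^2}\right).
\]
Now take expectations in~\eqref{eq:loss}. Using~\eqref{eq:derivative}, \eqref{eq:h}, and $y\ge1$, we obtain
\[
\E[\Phi(G)-\Phi(G')]\le g(D)-D^2h+\frac{D^2h}{2y^2}
\le\frac{\theta y}{1+\theta y}+\frac1{2y}
\le\frac{y}{1+y}+\frac1{1+y}=1.
\]
Hence $\Phi(G-N[v])\ge\Phi(G)-1$ for some $v$. This vertex can be added to any independent set of $G-N[v]$, so by induction $\alpha(G)\ge1+\Phi(G-N[v])\ge\Phi(G)$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The forbidden subgraph entered only through Lemma~\ref{lem:triangles}. Consider any class of graphs that is closed under taking induced subgraphs and satisfies the conclusion of that lemma for some $\delta\in(0,1]$. The same proofs, with $\lceil18/\delta\rceil$ partitions in Lemma~\ref{lem:cover}, show that its members satisfy
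\[
\alpha(G)\ge\frac{n}{d+1}\left(\log(d+1)-\frac2\delta\log\frac{10}\delta\right)
\qquad\text{and}\qquad
\chi(G)=O\left(\frac{\Delta}{\delta^2\log\Delta}\right).
\]
The two bounds depend on $\delta$ in different ways because the induction applies the triangle estimate afresh at every degree scale, whereas the covering argument applies it only at the scale $\Delta$. It would be interesting to know whether the asymptotic coloring bound of~\cite{DTY} has a comparably short proof.

\begin{thebibliography}{99}

\bibitem{AEKS} M.~Ajtai, P.~Erd\H{o}s, J.~Koml\'os, and E.~Szemer\'edi, \emph{On Tur\'an's theorem for sparse graphs}, Combinatorica \textbf{1} (1981), 313--317.

\bibitem{AKSz} M.~Ajtai, J.~Koml\'os, and E.~Szemer\'edi, \emph{A note on Ramsey numbers}, J. Combin. Theory Ser. A \textbf{29} (1980), 354--360.

\bibitem{AKS} N.~Alon, M.~Krivelevich, and B.~Sudakov, \emph{Coloring graphs with sparse neighborhoods}, J. Combin. Theory Ser. B \textbf{77} (1999), 73--82.

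\bibitem{AS} N.~Alon and J.~H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{BBCK} A.~Bernshteyn, T.~Brazelton, R.~Cao, and A.~Kang, \emph{Counting colorings of triangle-free graphs}, arXiv:2109.13376, 2021.

\bibitem{Davies} E.~Davies, \emph{Random independent sets and local sparsity}, arXiv:2609.04654, 2026.

\bibitem{DDMNS} E.~Davies, A.~Dhawan, A.~Methuku, H.~Nguyen, and J.~Seo, \emph{Fractional colorings of $K_r$-free graphs with local demands}, arXiv:2611.04297, 2026.

\bibitem{DTY} Z.~Deng, Q.~Tang, and C.~Yang, \emph{Colouring graphs with a forbidden three-colourable subgraph}, arXiv:2612.13245, 2026.

\bibitem{DJM} A.~Dhawan, O.~Janzer, and A.~Methuku, \emph{Independent sets and colorings of $K_{t,t,t}$-free graphs}, arXiv:2511.17191, 2025.

\bibitem{HP} E.~Hurley and F.~Pirot, \emph{Colouring locally sparse graphs with the first moment method}, arXiv:2109.15215, 2021.

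\bibitem{Johansson} A.~Johansson, \emph{Asymptotic choice number for triangle free graphs}, DIMACS technical report, 1996.

\bibitem{KST} T.~K\H{o}v\'ari, V.~T. S\'os, and P.~Tur\'an, \emph{On a problem of K.~Zarankiewicz}, Colloq. Math. \textbf{3} (1954), 50--57.

\bibitem{LRZ} Y.~Li, C.~C. Rousseau, and W.~Zang, \emph{Asymptotic upper bounds for Ramsey functions}, Graphs Combin. \textbf{17} (2001), 123--128.

\bibitem{Martinsson} A.~Martinsson, \emph{A simplified proof of the Johansson--Molloy Theorem using the Rosenfeld counting method}, arXiv:2111.06214, 2021.

\bibitem{Molloy} M.~Molloy, \emph{The list chromatic number of graphs with small clique number}, J. Combin. Theory Ser. B \textbf{134} (2019), 264--284.

\bibitem{MR} M.~Molloy and B.~Reed, \emph{Graph Colouring and the Probabilistic Method}, Springer, 2002.

\bibitem{OAI1} OpenAI, \emph{A logarithmic independence bound for clique-free graphs}, preprint, \url{github.com/openai/math}, 2026.

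\bibitem{OAI2} OpenAI, \emph{Correspondence coloring graphs with a forbidden clique}, preprint, \url{github.com/openai/math}, 2026.

\bibitem{Rosenfeld} M.~Rosenfeld, \emph{Another approach to non-repetitive colorings of graphs of bounded degree}, Electron. J. Combin. \textbf{27} (2020), Paper 3.43.

\bibitem{Shearer} J.~B. Shearer, \emph{A note on the independence number of triangle-free graphs}, Discrete Math. \textbf{46} (1983), 83--87.

\bibitem{YZ} J.~Yu and J.~Zhang, \emph{Hypergraph independence bounds: from maximum degree to average degree}, arXiv:2604.28046, 2026.

\end{thebibliography}

\end{document}
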